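\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MacP}{\operatorname{MacP}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Matroid bundles are vector bundles in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the map from the real Grassmannian $G(k,\R^n)$ to the
MacPhersonian $\|\MacP(k,n)\|$ is $5$-connected for every rank $k$ and every
$n\le\infty$. In terms of bundles, matroid bundles and real vector bundles have
the same classification over complexes of dimension at most four, and every
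matroid bundle over a five-dimensional complex comes from a vector bundle. We
also find the exact range in which MacPhersonians stabilize. The proof uses
matroid polytopes to reduce to oriented matroids on eight elements, followed by
an argument about four segments in three-space.
\end{abstract}

The signs of the Pl\"ucker coordinates of a $k$-plane in $\R^n$ form an oriented
matroid of rank $k$. All rank $k$ oriented matroids on $\{1,\dots,n\}$, whether
or not they arise in this way, form a poset under weak maps, the MacPhersonian
$\MacP(k,n)$. Adding loops gives inclusions whose union is $\MacP(k,\infty)$.
Anderson and Davis proved that for $k\ge3$ no triangulation of $G(k,\R^\infty)$
refines the partition by oriented matroids \cite{tame}. They were nevertheless
able to turn this partition into a map
$$\tilde\mu:G(k,\R^n)\to\|\MacP(k,n)\|$$
for every $n\le\infty$ \cite{Z2}. When $n=\infty$ the source classifies real
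vector bundles and the target classifies matroid bundles. The question behind
both papers is how close $\tilde\mu$ comes to being a homotopy equivalence.

\begin{defn}
A map is \textbf{$d$-connected} if it induces isomorphisms on $\pi_i$ for $i<d$
and a surjection on $\pi_d$.
\end{defn}

In small rank the two spaces are known to agree. Rank $1$ is elementary, rank $2$
is due to Babson \cite{Bab} (see also \cite{Aba}), and rank $3$ is a recent
theorem of Dobbins \cite{Dob}.

\begin{theorem}\label{known}
For $k\le 3$ and all $n$, the space $\|\MacP(k,n)\|$ is homotopy equivalent to
$G(k,\R^n)$.
\end{theorem}

In general rank, the groups known to agree have been $\pi_0$, $\pi_1$ and $\pi_2$
\cite{homotopy,Z2}. A published proof that the spaces are always homotopy
equivalent was withdrawn \cite{Biss}. Two natural tools for such a proof fail in
general: extension spaces can be disconnected \cite{Liu}, and so can the mutation
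graph of uniform oriented matroids \cite{GK}.

\begin{main}
The map $\tilde\mu:G(k,\R^n)\to\|\MacP(k,n)\|$ is $5$-connected for every $k$ and
every $n$ with $k\le n\le\infty$.
\end{main}

Thus in every rank the two bundle theories coincide through dimension four, the
dimension in which Pontrjagin classes begin. This falls short of the full
question: we do not decide whether $\tilde\mu$ is a homotopy equivalence for
$k\ge4$. In higher degrees we prove two things. In any given range of degrees,
the question for all $k$ and $n$ reduces to a finite list of finite posets. And
MacPhersonians stabilize in exactly the same range as real Grassmannians.

Section~\ref{polytopes} sets up the tool used throughout, a model of both spaces
built from matroid polytopes. Section~\ref{proof} proves the main theorem,
Section~\ref{generalize} proves the two results in higher degrees, and
Section~\ref{context} draws the consequences for matroid bundles. The main
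theorem relies on Theorem~\ref{known}; the stability theorem does not.

\section{Chirotopes and matroid polytopes}\label{polytopes}

Let $n$ be finite and $E=\{1,\dots,n\}$. A \textbf{chirotope} of rank $k$ is a
nonzero alternating function $\chi:E^k\to\{+,-,0\}$ such that, whenever
$\chi(x)\chi(y)\ne0$, there is an $i$ with
\begin{equation}\label{exchange}
\chi(y_i,x_2,\dots,x_k)\,\chi(y_1,\dots,y_{i-1},x_1,y_{i+1},\dots,y_k)=\chi(x)\chi(y).
\end{equation}
Its \textbf{bases} are the $k$-sets on which it is nonzero, and it is
\textbf{uniform} if every $k$-set is a basis. An oriented matroid is a pair
$\{\chi,-\chi\}$. Let $C=C(k,n)$ be the poset of chirotopes, with $\chi\le\chi'$
when $\chi'$ agrees with $\chi$ on the bases of $\chi$. Then $\|C\|$ is a double
cover of $\|\MacP(k,n)\|$. We use three standard facts.

\begin{enumerate}
\item[(O1)] An alternating function whose support is the set of bases of a
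matroid is a chirotope if and only if, for every $(k-2)$-tuple $\pi$ and all
$a,b,c,d\in E$, the signs
$$\chi(\pi,a,b)\chi(\pi,c,d),\qquad-\chi(\pi,a,c)\chi(\pi,b,d),\qquad
\chi(\pi,a,d)\chi(\pi,b,c)$$
are all zero or include both $+$ and $-$ \cite[Theorem 3.6.2]{BLSWZ}.
\item[(O2)] Every chirotope lies below a uniform one
\cite[Corollary 7.7.9]{BLSWZ}.
\item[(O3)] Every chirotope on at most seven elements is realizable. This follows
by duality from the cases of rank at most three \cite{GP}.
\end{enumerate}

Let $\Gt=\Gt(k,n)$ be the oriented Grassmannian, the space of decomposable unit
vectors in $\Lambda^k\R^n$. Choose a tame triangulation of $G(k,\R^n)$, that is,
one with the oriented matroid constant on each open simplex. These exist since
$n$ is finite \cite{Z2}. Lift it to $\Gt$, and let $T$ be its poset of simplices,
so that $\|T\|=\Gt$. Taking signs gives an order-preserving map
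$$\mu:T\to C.$$
Its realization is the double cover of $\tilde\mu$, so the two maps have the same
connectivity. Our arguments apply to every choice of $T$. If $U\subseteq C$ is an
up-set, the points of $\Gt$ with chirotope in $U$ form an open set $O(U)$. It is
a union of open simplices and deformation retracts onto $\|\mu^{-1}U\|$.

The \textbf{matroid polytope} $P_\chi\subset\R^n$ is the convex hull of the
indicator vectors of the bases of $\chi$. If $\chi\le\chi'$ then
$P_\chi\subseteq P_{\chi'}$. For uniform $\chi$ we get the hypersimplex
$$\Delta=\{x\in[0,1]^n:\textstyle\sum x_i=k\}.$$
The idea of studying the Grassmannian through these polytopes goes back to
\cite{GM82,GGMS}.

A face $F$ of $\Delta$ is given by setting $x_i=1$ for $i\in I$ and $x_i=0$ for
$i\notin J$, where either $I=J$ has $k$ elements, or $I\subset J$ and
$|I|<k<|J|$. We call $(r,s)=(k-|I|,|J|-k)$ the \textbf{type} of $F$. The face is
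a copy of the hypersimplex for rank $r$ on $r+s$ elements.

\begin{lemma}\label{faces}
Let $Q$ be a face of $P_\chi$. Let $\chi_Q$ agree with $\chi$ on the vertices of
$Q$ and vanish elsewhere.
\begin{enumerate}
\item $\chi_Q$ is a chirotope, and $\chi_Q\le\chi$.
\item If the smallest face of $\Delta$ containing $Q$ has type $(r,s)$, then
$\dim Q\ge\max(r,s)$.
\item If $r=s=\dim Q=4$, then apart from its loops and coloops the matroid of
$\chi_Q$ is a direct sum of four parallel pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose weights on $E$ so that the vertices of $Q$ are the bases of greatest
weight. The two bases on the left of (\ref{exchange}) have the same total weight
as the two on the right. So if $x$ and $y$ are vertices of $Q$, the other two are
as well. This proves (1).

The dimension of a matroid polytope is the number of elements minus the number of
connected components \cite{FS}. Removing the loops and coloops of $\chi_Q$ leaves
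a matroid of rank $r$ and corank $s$, in which every component has positive rank
and positive corank. If there are $c$ components, then $c\le\min(r,s)$ and
$\dim Q=r+s-c$. This proves (2). In (3) we have $c=4$, so each component has rank
one and corank one.
\end{proof}

Let $m:X\to C$ be an order-preserving map from a finite poset, and let $K$ be a
union of faces of $\Delta$. Define
$$Y(X,K)=\bigcup_{x_0<\dots<x_p}[x_0,\dots,x_p]\times(P_{m(x_0)}\cap K)
\ \subseteq\ \|X\|\times\Delta .$$
This is the homotopy colimit of the diagram $x\mapsto P_{m(x)}\cap K$. It
respects unions and intersections in $K$, and $\mu$ induces a map
$Y(T,K)\to Y(C,K)$.

For a face $F$ of type $(r,s)$, let $U_F\subseteq C$ be the up-set of $\chi$ with
$P_\chi\cap F\neq\emptyset$. Let $C^F\subseteq U_F$ consist of the $\chi$ with
$P_\chi\subseteq F$. Then $C^F$ is a copy of $C(r,r+s)$, and $\mu^{-1}C^F$ is a
tame triangulation of a copy of $\Gt(r,r+s)$.

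\begin{lemma}\label{oneface}\hfill
\begin{enumerate}
\item The projection $Y(X,F)\to\|m^{-1}U_F\|$ is a homotopy equivalence. In
particular $Y(X,\Delta)\simeq\|X\|$.
\item The inclusions $C^F\subseteq U_F$ and $\mu^{-1}C^F\subseteq\mu^{-1}U_F$ are
homotopy equivalences.
\end{enumerate}
Hence $Y(T,F)\to Y(C,F)$ is equivalent to the map $\mu$ for rank $r$ on $r+s$
elements.
\end{lemma}

\begin{proof}
Statement (1) holds because $Y(X,F)$ is a homotopy colimit of nonempty convex
sets over $m^{-1}U_F$.

For (2), the map $\chi\mapsto\chi_{P_\chi\cap F}$ is an order-preserving
retraction $U_F\to C^F$ lying below the identity. On the real side, choose
weights $w$ on $E$ whose minimum $w_0$ over $\Delta$ is attained exactly on $F$.
For $0\le t\le1$, multiply each Pl\"ucker coordinate $p_B$ by $t^{w(B)-w_0}$ and
normalize. For $t>0$ this is the action of a positive diagonal matrix. As $t$
goes from $1$ to $0$, it deformation retracts $O(U_F)$ onto $\|\mu^{-1}C^F\|$.
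\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We compare $Y(T,K)$ with $Y(C,K)$ one face at a time. Faces of small rank or
corank are handled by Theorem~\ref{known}, and large faces by a dimension count.
Only type $(4,4)$ is left. This is the first type in which nonrealizable oriented
matroids occur, and it needs a geometric argument.

Theorem~\ref{known} does not name a map, so we begin by showing that $\mu$ is
one.

\begin{lemma}\label{lowrank}
If $\min(k,n-k)\le3$, then $\mu:T\to C$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Duality identifies the cases $(k,n)$ and $(n-k,n)$, so assume $k\le n-k$. The
case $k=0$ is trivial. For $k=1$, each $O(C_{\ge\chi})$ is the intersection of
the unit sphere with an open convex cone missing the origin. So Quillen's
Theorem~A applies.

Let $k=2$ or $3$, and put $N=k(n-k)$. Then $\Gt$ is a closed simply connected
$N$-manifold. By Theorem~\ref{known}, $\|\MacP(k,n)\|$ is connected with
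fundamental group $\Z/2$. Its double cover $\|C\|$ is nontrivial, since it pulls
back to $\Gt$. Therefore $\|C\|$ is the universal cover, and $\|C\|\simeq\Gt$.

Let $\chi_0$ be the chirotope whose only basis is $\{1,\dots,k\}$, with sign $+$.
It is a minimal element of $C$, and $\mu^{-1}(\chi_0)$ is a single vertex $v$.
Put $U=C_{\ge\chi_0}$ and $S=\{+,-,0\}^N$. Define $U\to S$ by recording the signs
of the $N$ sets that differ from $\{1,\dots,k\}$ in one element. By basis
exchange, only $\chi_0$ maps to $0$. The corresponding Pl\"ucker ratios identify
$O(U)$ with $\R^N$, with $v$ at the origin. So by Theorem~A again, the composite
$$(\mu^{-1}U,\ \mu^{-1}U-v)\to(U,\ U-\chi_0)\to(S,\ S-0)$$
is a homotopy equivalence of pairs. By excision it follows that
$$H_N(\Gt)\xrightarrow{\mu_*}H_N(C)\to H_N(C,C-\chi_0)\cong H_N(U,U-\chi_0)
\to H_N(S,S-0)\cong\Z$$
is an isomorphism. Since $H_N(C)\cong\Z$, the map $\mu_*$ is an isomorphism in
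degree $N$.

Composing $\mu$ with an equivalence $\|C\|\simeq\Gt$ therefore gives a self-map
of $\Gt$ of degree $\pm1$. By Poincar\'e duality this map is surjective on
homology. A surjective endomorphism of a finitely generated abelian group is
bijective, so Whitehead's theorem finishes the proof.
\end{proof}

Write $R_*(K)$ for the integral homology of the mapping cone of the chain map
induced by $Y(T,K)\to Y(C,K)$. Define $R_*(\Delta,\partial\Delta)$ similarly,
using pairs. We want $R_i(\Delta)=0$ for $i\le5$.

For a covariant functor $\cA$ from $C$ to abelian groups, let $H_*(C;\cA)$ be the
homology of the complex with terms
$\bigoplus_{\chi_0<\dots<\chi_p}\cA(\chi_0)$. Pulling $\cA$ back along $\mu$
gives a similar complex for $T$, which maps to the first one. Let $H_*(\mu;\cA)$
be the homology of the mapping cone. A short exact sequence of functors gives a
long exact sequence of these groups. The group $H_0(\mu;\cA)$ is the quotient of
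$\bigoplus_\chi\cA(\chi)$ by two kinds of relations:
\begin{itemize}
\item an element of $\cA(\chi)$ equals its image in $\cA(\chi')$ when
$\chi\le\chi'$;
\item every element of $\cA(\chi)$ is zero when $\chi$ is realizable.
\end{itemize}
We will use the functors
$$\cA_q(\chi)=H_q(P_\chi,\ P_\chi\cap\partial\Delta).$$

\begin{lemma}\label{spectral}
Let $0<k<n$. There is a first quadrant spectral sequence
$$E^2_{p,q}=H_p(\mu;\cA_q)\ \Longrightarrow\ R_{p+q}(\Delta,\partial\Delta).$$
It satisfies $E^2_{p,q}=0$ for $q<\max(k,n-k)$, and $E^2_{0,q}=0$ for $q<n-1$.
\end{lemma}

\begin{proof}
Triangulate $\Delta$ so that every $P_\chi$ is a subcomplex. Then $Y(T,\Delta)$
and $Y(C,\Delta)$ have cell structures whose cells are products of two simplices.
Their cellular chains, relative to the parts over $\partial\Delta$, form double
complexes, and so does the mapping cone. Taking homology first in the $\Delta$
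direction gives the spectral sequence.

By Lemma~\ref{faces}(2), every face of $P_\chi$ of dimension less than
$\max(k,n-k)$ lies in $\partial\Delta$. This gives the first vanishing statement.
By (O2), the group $H_0(\mu;\cA_q)$ is generated by the groups $\cA_q(\chi)$ with
$\chi$ uniform. These are $H_q(\Delta,\partial\Delta)$, which is zero for
$q<n-1$.
\end{proof}

If $\min(k,n-k)\ge4$, the only term of total degree at most five that is not
covered by this lemma is $E^2_{1,4}$ for $(k,n)=(4,8)$. The next two lemmas show
that it vanishes too.

Call $\alpha\in C(4,8)$ a \textbf{cube} if its matroid is a direct sum of four
parallel pairs $E_1,\dots,E_4$. Its polytope is a $4$-cube with boundary
$P_\alpha\cap\partial\Delta$. After reorienting elements, $\chi\ge\alpha$ means
\begin{equation}\label{positive}
\chi(e_1,e_2,e_3,e_4)=+\qquad\text{for all } e_i\in E_i .
\end{equation}
Such oriented matroids are the combinatorial P-matrices of Todd \cite{Todd}. In
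any realization, multilinearity shows that (\ref{positive}) continues to hold
when each $e_i$ is replaced by a positive combination of the two vectors of
$E_i$. So we may picture four segments in three-space that no plane meets
simultaneously.

Call $\chi\in C(4,8)$ \textbf{thick} if every six elements contain a basis.

\begin{lemma}\label{sweep}
Let $\alpha$ be a cube and let $\chi\ge\alpha$ be uniform. Then $\chi$ can be
joined to a realizable chirotope by a sequence of thick chirotopes in
$C_{\ge\alpha}$, in which consecutive terms are comparable.
\end{lemma}

\begin{proof}
The plan is to shrink one of the four segments to a point. The obstruction to
doing so is a directed cycle in the graph of an oriented matroid program
\cite[Chapter 10]{BLSWZ}; see \cite{SZ} for such sweeping arguments. We will see
that the four segments cannot all be obstructed. Throughout, $a,j,l,m$ denote
$1,2,3,4$ in some order.

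For a two-element set $\pi$, the contraction $\chi/\pi$ is uniform of rank two.
It arranges the other six elements as distinct points on a projective line, which
we call the \emph{circle of $\pi$}. Suppose $E_a=\{u,u'\}$ is disjoint from
$\pi$. The positive combinations of $u$ and $u'$ form one of the two open arcs
between these points, the \emph{arc of $E_a$}. A point $z$ lies on this arc
exactly when $\chi(\pi,z,u)=-\chi(\pi,z,u')$. This condition depends only on the
triple $\pi\cup\{z\}$, and when it holds we say that the triple \emph{cuts}
$E_a$.

Define a directed graph $D_a$. Its vertices are the triples that are disjoint
from $E_a$ and cut $E_a$. There is an arrow from $\pi\cup\{z\}$ to
$\pi\cup\{z'\}$ when, on the circle of $\pi$, the point $z$ precedes $z'$ along
the arc of $E_a$ from $u$ to $u'$. If a restriction of $\chi$ containing $E_a$ is
realized by vectors, then its triples cutting $E_a$ are those whose span is
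crossed by the segment from $u$ to $u'$. Arrows between them follow the order of
crossing.

By (\ref{positive}), a triple with one element from each of $E_j,E_l,E_m$ does
not cut $E_a$. So every vertex of $D_a$ has the form $E_j\cup\{y\}$ with
$y\in E_l$. We say that such a triple has \emph{kind} $(j,l)$. We need one
observation:
\begin{equation}\label{notboth}
\text{a triple of kind $(j,l)$ does not cut both $E_a$ and $E_m$.}
\end{equation}
Indeed, let $E_j=\{x,x'\}$. By (\ref{positive}), the arcs of $E_a$ and $E_m$ are
disjoint on the circle of $\{x,y\}$, so $x'$ does not lie on both.

\medskip\noindent\emph{Step 1: if $D_a$ has a directed cycle, then it has one of
length six that uses each kind once.}
Arrange the six kinds in a hexagon
$$(j,l),\quad(j,m),\quad(m,j),\quad(m,l),\quad(l,m),\quad(l,j).$$
Two vertices of $D_a$ are joined exactly when they share two elements, that is,
when their kinds are equal or are neighbors in the hexagon. The vertices of two
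neighboring kinds contain no directed cycle. For $(j,l)$ and $(j,m)$, this is
because they are ordered along an arc on the circle of $E_j$. For $(j,l)$ and
$(l,j)$, it is because the restriction of $\chi$ to $E_a\cup E_j\cup E_l$ is
realizable, by (O3). Hence $D_a$ has no directed triangle.

A shortest directed cycle therefore has length at least four, and it has no
chord. Two vertices of the same kind are joined and have the same other
neighbors, so the cycle contains at most one vertex of each kind. It must then go
once around the hexagon.

\medskip\noindent\emph{Step 2: some $D_a$ has no directed cycle.}
Suppose all four have one. There are just two triples of each kind $(j,l)$. By
Step~1 one of them cuts $E_a$ and one cuts $E_m$, and by (\ref{notboth}) neither
cuts both. So each $D_a$ has exactly one vertex of each kind and is a directed
hexagon.

Fix $a$ and write $E_a=\{u,u'\}$. Apply what we have just shown to the kind
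$(j,a)$. On the circle of $E_j$, we find that $u$ lies on exactly one of the arcs
of $E_l$ and $E_m$, and that $u'$ lies on the other. Say $u$ lies on the arc of
$E_l$. Let $y\in E_l$ and $z\in E_m$ be the two points on the arc of $E_a$. Then
the arc of $E_l$ covers the part of the arc of $E_a$ from $u$ to $y$, and the arc
of $E_m$ covers the part from $z$ to $u'$. Call the vertex $E_j\cup\{y\}$
\emph{early} and the vertex $E_j\cup\{z\}$ \emph{late}. By (\ref{notboth}), $z$
is not on the arc of $E_l$, so $y$ precedes $z$. Thus the arrow between these two
vertices goes from the early one to the late one.

This holds for each of the three choices of $j$. As $D_a$ is a directed hexagon,
its other three arrows go from late vertices to early ones. After renaming, there
is an arrow from a late vertex of kind $(l,j)$ to an early vertex of kind
$(j,l)$.

Choose $z\in E_m$. By (O3), the restriction of $\chi$ to
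$E_a\cup E_j\cup E_l\cup\{z\}$ can be realized by vectors in $\R^4$. The segment
from $u$ to $u'$ crosses the span of the late vertex before that of the early
vertex. Let $p$ be a point between the two crossings. With $E_j=\{x,x'\}$ and
$E_l=\{y,y'\}$, write
$$p=bx+b'x'+cy+c'y'.$$
Since $p$ comes after the late vertex, it lies on the arc of $E_j$ on the circle
of $E_l$, so $bb'>0$. Since $p$ comes before the early vertex, it lies on the arc
of $E_l$ on the circle of $E_j$, so $cc'>0$. Now
$$\det(p,\ bx+b'x',\ cy+c'y',\ z)=0 .$$
But $p$ is a positive combination of $u$ and $u'$. So by (\ref{positive}) the
multilinear expansion of this determinant has eight nonzero terms, all of the
same sign. This is a contradiction.

\medskip\noindent\emph{Step 3: shrinking the segment.}
Choose $a$ so that $D_a$ has no directed cycle. If $D_a$ is nonempty, let $\tau$
be a vertex with no incoming arrow, and put $B=\tau\cup\{u\}$. For each
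$z\in\tau$, the points $u$ and $z$ are neighbors on the circle of $\tau-\{z\}$.

Order $B$. For $b\in B$ and $e\notin B$, let $t(b,e)$ be the value of $\chi$ on
$B$ with $b$ replaced by $e$. For $b\neq b'$, the product $t(b,e)t(b',e)$ tells
on which of the two arcs between $b$ and $b'$ the point $e$ lies, on the circle
of $B-\{b,b'\}$. So this product is independent of $e$ when $b=u$. Multiplying
two such products shows that it is independent of $e$ for all $b,b'$. In a
relation (O1) that involves $\chi(B)$, the other two terms are, up to a common
sign,
$$t(b',e)t(b,e')\qquad\text{and}\qquad-t(b',e')t(b,e).$$
These are opposite. Hence changing the value on $B$ to $0$ gives a chirotope
$\chi'$, and reversing it gives a uniform chirotope $\chi''$.

We have $\chi\ge\chi'\le\chi''$, and all three are thick. All three lie above
$\alpha$, because $B$ contains one of the pairs $E_j$ and so is not a basis of
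$\alpha$. Passing from $\chi$ to $\chi''$ moves $u$ past $z$ on the circle of
$\tau-\{z\}$, for each $z\in\tau$, and changes no other circle used to define
$D_a$. Its effect on $D_a$ is to delete the vertex $\tau$.

Repeating this, we reach a uniform chirotope $\psi\ge\alpha$ in which no triple
cuts $E_a$. Let $\psi^0$ be obtained from $\psi$ by replacing $u'$ with a
parallel copy of $u$. Then $\alpha\le\psi^0\le\psi$. The chirotope $\psi^0$ is a
uniform chirotope on seven elements with one element doubled. So it is thick, and
by (O3) it is realizable.
\end{proof}

\begin{lemma}\label{eight}
For $(k,n)=(4,8)$ we have $H_1(\mu;\cA_4)=0$.
\end{lemma}

\begin{proof}
Let $\cP(\chi)$ be the free abelian group on the cubes $\alpha\le\chi$. Orient
each $P_\alpha$. Sending $\alpha$ to the class of $P_\alpha$ defines a map of
functors $\cP\to\cA_4$. The group $\cA_4(\chi)$ is generated by the
four-dimensional faces of $P_\chi$ not in $\partial\Delta$. By Lemma~\ref{faces}
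these are polytopes of cubes below $\chi$. So the map is surjective. If $\cK$ is
its kernel, we have an exact sequence
$$H_1(\mu;\cP)\to H_1(\mu;\cA_4)\to H_0(\mu;\cK).$$

The functor $\cP$ is a direct sum, over the cubes $\alpha$, of the functors equal
to $\Z$ on $C_{\ge\alpha}$ and zero elsewhere. The poset $C_{\ge\alpha}$ is a
cone. By (\ref{positive}), the open set $O(C_{\ge\alpha})$ is the space of
$4\times4$ matrices with positive principal minors. By multilinearity this space
is star-shaped about the identity matrix. Therefore $H_*(\mu;\cP)=0$.

Next we claim that $\cA_4(\chi)=0$ when $\chi$ is thick. Otherwise $P_\chi$ has a
face $P_\beta$ with $\beta$ a cube. Choose weights for which the bases of $\beta$
are the bases of $\chi$ of greatest weight. The two elements of each pair of
$\beta$ then have equal weight. Let $B$ be a basis of $\beta$, and let $b\in B$
belong to a pair of least weight. The six elements outside that pair contain a
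basis of $\chi$. So for one of them, say $e$, the set $(B-\{b\})\cup\{e\}$ is a
basis of $\chi$. Its weight is at least that of $B$, but it is not a basis of
$\beta$. This contradiction proves the claim. Thus $\cK(\chi)=\cP(\chi)$ for
thick $\chi$.

By (O2), the group $H_0(\mu;\cK)$ is generated by the elements
$\alpha\in\cK(\chi)$ with $\chi$ uniform and $\alpha\le\chi$. The element
$\alpha$ belongs to $\cK$ at every term of the sequence given by
Lemma~\ref{sweep}, and all these copies are identified. The last term is
realizable, so the generator is zero. Hence $H_0(\mu;\cK)=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
We first show by induction on finite $n$ that $R_i(\Delta)=0$ for $i\le5$. If
$\min(k,n-k)\le3$, this follows from Lemma~\ref{lowrank}. So assume
$\min(k,n-k)\ge4$.

By Lemma~\ref{oneface} and the inductive hypothesis, $R_i(F)=0$ for $i\le5$ and
every proper face $F$ of $\Delta$. The same then holds for every union $K$ of
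proper faces, by induction on the number of faces in $K$. Indeed, if $F$ is a
maximal face of $K$, write $K=K'\cup F$ with $K'\cap F=\partial F$, and use the
Mayer--Vietoris sequence
$$R_i(K')\oplus R_i(F)\to R_i(K)\to R_{i-1}(\partial F).$$
In particular $R_i(\partial\Delta)=0$ for $i\le5$. By Lemmas~\ref{spectral}
and~\ref{eight}, $R_i(\Delta,\partial\Delta)=0$ for $i\le5$. So $R_i(\Delta)=0$
in the same range.

It remains to pass to homotopy groups when $\min(k,n-k)\ge4$. The space $\Gt$ is
simply connected. So is $\|C\|$: by Theorem~\ref{stability} below, whose proof
does not use this section, it receives a $1$-connected map from
$\|C(k,k+1)\|\simeq S^k$. By the relative Hurewicz theorem $\mu$ is
$5$-connected, and hence so is $\tilde\mu$.

For $n=\infty$, the map $\tilde\mu$ restricts to the maps for finite $n$
\cite{Z2}. Compact sets lie in finite stages, so the homotopy groups are
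colimits, and the theorem follows.
\end{proof}

\section{Generalizations}\label{generalize}

The method gives two results with no restriction on the degree. The first says
that only finitely many posets need to be examined in any given range.

\begin{theorem}\label{reduction}
Suppose $\tilde\mu:G(r,\R^{r+s})\to\|\MacP(r,r+s)\|$ is $d$-connected whenever
$4\le r,s\le d-1$. Then $\tilde\mu$ is $d$-connected for all $k$ and all
$n\le\infty$.
\end{theorem}

\begin{proof}
Repeat the proof of the main theorem with $d$ in place of $5$. The cases
$\min(k,n-k)\le3$ are covered by Lemma~\ref{lowrank}, and the cases
$4\le k,n-k\le d-1$ by hypothesis. In the remaining cases $\max(k,n-k)\ge d$ and
$n-1>d$. So Lemma~\ref{spectral} gives $E^2_{p,q}=0$ for $p+q\le d$.
\end{proof}

For instance, by duality the case $d=6$ depends only on $\MacP(4,8)$,
$\MacP(4,9)$ and $\MacP(5,10)$.

The second result controls the passage from finite to infinite MacPhersonians.
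Anderson \cite{homotopy} proved that $\pi_i\|\MacP(k,n)\|$ stabilizes once $n$
exceeds a bound of order $ki$. We lower the bound to $k+i$, its value for the
real Grassmannian.

\begin{theorem}\label{stability}
Adding a loop gives an $(n-k)$-connected map
$$\|\MacP(k,n)\|\to\|\MacP(k,n+1)\|,$$
and adding a coloop gives a $k$-connected map
$$\|\MacP(k,n)\|\to\|\MacP(k+1,n+1)\|.$$
The same holds for the posets of chirotopes. For $0<k<n$, neither bound can be
raised.
\end{theorem}

\begin{proof}
The two statements are dual, so it is enough to prove the first for chirotopes.
We may assume $k\ge1$. Let $C=C(k,n+1)$ and $\omega=n+1$. For a nonempty set $S$
of elements, let $L_S\subseteq C$ be the down-set in which all elements of $S$
are loops. Let $L$ be the union of the $L_S$. The subposet $L_\omega$ is
$C(k,n)$. We show that a disk of small dimension can be pushed first into $L$,
and then into $L_\omega$.

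\medskip\noindent\emph{Step 1: the pair $(\|C\|,\|L\|)$ is $(n-k)$-connected.}
Let $Z\subset\Delta$ be the union of the faces $x_j=0$. Consider the inclusions
$$Y(L,\Delta)=Y(L,Z)\ \subseteq\ Y(C,Z)\ \subseteq\ Y(C,\Delta).$$
By Lemma~\ref{oneface}(1), their composite is equivalent to the inclusion
$\|L\|\subseteq\|C\|$.

For a face $F\subseteq Z$, both $U_F$ and $L\cap U_F$ deformation retract onto
$C^F$, by the retraction in Lemma~\ref{oneface}. So $Y(L,F)\to Y(C,F)$ is a
homotopy equivalence. Gluing over the faces of $Z$ shows that the first inclusion
is one as well.

If a face $Q$ of $P_\chi$ does not lie in $Z$, the smallest face of $\Delta$
containing it has $s=n+1-k$. So $\dim Q\ge n+1-k$, by Lemma~\ref{faces}(2). Now
build $Y(C,\Delta)$ from $Y(C,Z)$ by treating the simplices $\sigma$ of $\|C\|$
in order of dimension. At each stage we attach cells $\sigma\times Q$ with $Q$
such a face. All of them have dimension greater than $n-k$. So the second
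inclusion is $(n-k)$-connected.

\medskip\noindent\emph{Step 2: the inclusion
$(\|L\|,\|L_\omega\|)\to(\|C\|,\|L_\omega\|)$ is homotopic, as a map of pairs, to
a map into $\|L_\omega\|$.}
The idea is to move $\omega$ into the places occupied by loops. Let $\sigma_S$ be
the simplex with vertex set $S$, and put
$$W=\bigcup_S\|L_S\|\times\sigma_S,\qquad
W'=\bigcup_S\|L_S\|\times\sigma_{S\cup\{\omega\}} .$$
The space $W$ is the homotopy colimit of the cover of $\|L\|$ by the subcomplexes
$\|L_j\|$. So the projection $W\to\|L\|$ is a homotopy equivalence, and so is its
restriction over $\|L_\omega\|$.

Let $\chi\in L_S$, and let $S'$ be a nonempty subset of $S\cup\{\omega\}$. Define
$d_{S'}\chi$ by making every element of $S'$ a parallel copy of $\omega$, and
then making $\omega$ a loop if $\omega\notin S'$. This is a chirotope of rank
$k$. It is order-preserving in $\chi$ and in $S'$, and it does not depend on $S$.
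Realizing these poset maps, with the simplices barycentrically subdivided, gives
a map $D:W'\to\|C\|$.

We have $d_{\{\omega\}}\chi=\chi$. If $\omega\notin S'$, then
$d_{S'}\chi\in L_\omega$. If $\chi\in L_\omega$, then $d_{S'}\chi=\chi$ for every
$S'$. It follows that $D(W)\subseteq\|L_\omega\|$, and that
$$(y,t,\lambda)\mapsto D\bigl(y,(1-\lambda)t+\lambda\omega\bigr)$$
is a homotopy from $D|_W$ to the projection $W\to\|L\|\subseteq\|C\|$. This
homotopy is stationary over $\|L_\omega\|$, which proves Step~2.

\medskip
Together the two steps show that $(\|C\|,\|L_\omega\|)$ is $(n-k)$-connected.

For sharpness, it is again enough to treat one of the two maps. The spherical
quasifibration of covectors defines a Stiefel--Whitney class $w_{k+1}$ on
$\|\MacP(k+1,n+1)\|$, which pulls back to the usual class on $G(k+1,\R^{n+1})$
\cite{Z2}. For $n>k$ it is therefore nonzero. It restricts to zero on
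$\|\MacP(k,n)\|$, where the covector supported on the added coloop is a section.
So adding a coloop is not injective on $H^{k+1}(\,\cdot\,;\Z/2)$, and the map is
not $(k+1)$-connected.
\end{proof}

\section{Matroid bundles and vector bundles}\label{context}

Matroid bundles were introduced by MacPherson \cite{Mac}, following his
combinatorial formula with Gelfand for the Pontrjagin classes \cite{GM92}. A rank
$k$ matroid bundle over a regular cell complex $B$ assigns a rank $k$ oriented
matroid to each cell of a subdivision, compatibly with weak maps; see
\cite{bundles} for a survey. Let $M_k(B)$ be the set of isomorphism classes of
these, and let $V_k(B)$ be the corresponding set for real vector bundles.
Anderson and Davis \cite{Z2} identify $M_k(B)$ with $[B,\|\MacP(k,\infty)\|]$.
Their combinatorialization map $V_k(B)\to M_k(B)$ records the oriented matroids
of a spanning set of sections, and it is induced by $\tilde\mu$. So the main
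theorem has the following meaning.

\begin{corollary}
For every $k$, combinatorialization $V_k(B)\to M_k(B)$ is bijective when
$\dim B\le4$ and surjective when $\dim B=5$.
\end{corollary}

In these dimensions, then, allowing nonrealizable oriented matroids creates no
new bundles. In dimension at most four, no two distinct vector bundles become
isomorphic as matroid bundles either. For example, when $k\ge6$ the groups
$\pi_1,\dots,\pi_5$ of $\|\MacP(k,\infty)\|$ are
$$\Z/2,\quad\Z/2,\quad0,\quad\Z,\quad0.$$
Also $\pi_4\|\MacP(4,\infty)\|\cong\Z\oplus\Z$.

Theorem~\ref{stability} shows that three basic general position facts about
vector bundles hold for matroid bundles in all dimensions. Here adding a trivial
line means adding a new element that is a coloop over every cell.

\begin{corollary}
Let $B$ have dimension $d$.
\begin{enumerate}
\item Every rank $k$ matroid bundle over $B$ is isomorphic to one that uses only
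$k+d$ elements.
\item If $k>d$, every rank $k$ matroid bundle over $B$ is isomorphic to a rank
$k-1$ matroid bundle with a trivial line added.
\item If $k>d$, two rank $k$ matroid bundles over $B$ that become isomorphic
after adding trivial lines are already isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{stability} and passage to the colimit, the inclusion
$\|\MacP(k,k+d)\|\to\|\MacP(k,\infty)\|$ is $d$-connected. Likewise, adding a
trivial line gives a $k$-connected map
$\|\MacP(k,\infty)\|\to\|\MacP(k+1,\infty)\|$.
\end{proof}

\end{document}
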